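\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\title[The generalized Hodge conjecture in hyper-K\"ahler families]{The generalized Hodge conjecture specializes in families of hyper-K\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the generalized Hodge conjecture for the powers of a very general member of a family of hyper-K\"ahler varieties implies it for the powers of every member. This reduces the algebraicity of real multiplication on K3 surfaces to a statement about K3 surfaces without real multiplication.
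\end{abstract}
\maketitle

\section{Introduction}

Floccari \cite{Flo} proved the Hodge conjecture for hyper-K\"ahler sixfolds of generalized Kummer type. It has since been established for this series in every dimension \cite{FV,FF,WW,Kum}. For varieties of $\mathrm{K}3^{[n]}$-type the conjecture remains open, already for Hilbert squares of K3 surfaces.

The difficulty lies with the special members of a family. Let $T$ be the transcendental part of the second cohomology of a hyper-K\"ahler variety. Its Hodge endomorphisms form a field $E$, which is totally real or CM \cite{Zar}. A CM field is spanned by isometries, and these are algebraic by theorems of Buskin \cite{Bus} for K3 surfaces and Markman \cite{Mar} for $\mathrm{K}3^{[n]}$-type. If $E\neq\QQ$ is totally real, one speaks of real multiplication. Its algebraicity is known only in special families; see for instance \cite{VarSim,vGS}. A proof for all K3 surfaces was announced in \cite{OAIprod} and later withdrawn.

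Real multiplication disappears under a general deformation. Our main result says that it is nevertheless controlled by the very general member of the family, as are all the other Hodge substructures which appear on special members. The deformation type is arbitrary.

\begin{theorem}\label{thm:main}
Let $\mathcal{X}\to B$ be a family of hyper-K\"ahler varieties. If the generalized Hodge conjecture holds for all powers of a very general fibre, then it holds for all powers of every fibre. In particular, the Hodge conjecture then holds for all powers of every fibre.
\end{theorem}

For comparison, the generalized Hodge conjecture is known for the powers of a very general polarized abelian variety \cite{Haz,Abd}. The analogous statement for abelian schemes would therefore contain the Hodge conjecture for all abelian varieties.

Theorem \ref{thm:main} comes from a criterion for a single variety $X$. Floccari calls a Hodge class canonical if it remains Hodge on all deformations. We extend this notion to subspaces of the cohomology of the powers of $X$ (Definition \ref{def:canonical}). The basic example is $\ext^kH^2(X,\QQ)\subset H^{2k}(X^k,\QQ)$, whose Hodge level is at most $2$.

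\begin{theorem}\label{thm:criterion}
Let $X$ be a hyper-K\"ahler variety. The generalized Hodge conjecture holds for all powers of $X$ if and only if it holds for the canonical subspaces of level at most $2$. If $X$ is a K3 surface, it suffices that it holds for the subspaces $\ext^kH^2(X,\QQ)$.
\end{theorem}

Combined with the algebraicity of isometries, this reduces many cases of the Hodge conjecture to a question about one variety.

\begin{theorem}\label{thm:quartic}
Let $S$ be a very general quartic surface. Assume that $\ext^kH^2(S,\QQ)$ is supported in codimension $k-1$ on $S^k$, for $2\leqslant k\leqslant22$. Then the generalized Hodge conjecture holds for all powers of every projective K3 surface of Picard number at least $4$, and of every variety of $\mathrm{K}3^{[n]}$-type of Picard number at least $5$.
\end{theorem}

It also reduces them to a question about zero-cycles. We say that a smooth projective variety $Y$ has property $(\mathrm{B})$ if every $\Gamma\in\CH^{\dim Y}(Y\times Y)$ such that $\Gamma^*$ annihilates all holomorphic forms acts nilpotently on $\CH_0(Y)$. The generalized Bloch conjecture predicts this for every $Y$; see \cite[Chapter 11]{VoiBook}.

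\begin{theorem}\label{thm:bloch}
Let $S$ be a projective K3 surface. If $S\times F$ has property $(\mathrm{B})$ for every smooth projective surface $F$, then the generalized Hodge conjecture holds for all powers of $S$.
\end{theorem}

For the known deformation types the Mumford--Tate conjecture holds \cite[Theorem 1.18]{FFZ}. As in \cite{Flo}, each of the conclusions above then also gives the strong Tate conjecture over finitely generated subfields of $\CC$.

These theorems are reductions. Their hypotheses are open for a very general K3 surface, and we do not prove unconditionally that real multiplication is algebraic.

\subsection*{Outline}
An element of $E$ gives a Hodge class in $T\otimes T$, which has level $4$. When $E$ is totally real, the same information is carried by the determinants of the eigenspaces of $E$. These lie in $\ext^mT$, where $m=\dim_ET$. They were identified by Varesco \cite[Theorem 2.16]{VarPow} as the additional generators of the Hodge classes on powers of a K3 surface.

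Our starting point is that $\ext^mT$ has level at most $2$, and that it is contained in a subspace with the same property on every deformation. If that subspace has the expected coniveau on the very general fibre, then it has the expected coniveau on each fibre. Its Hodge classes are then algebraic by the Lefschetz $(1,1)$ theorem. In Section \ref{sec:hodge} we show that the Hodge classes in the exterior powers cut out the Hodge group, and this yields the Hodge conjecture for all powers.

To pass to the generalized conjecture, we embed each irreducible Hodge substructure in a tensor product of canonical subspaces of the correct total level. This strategy goes back to Grothendieck \cite{Gro}, and was developed for abelian varieties by Hazama \cite{Haz} and Abdulali \cite{Abd}.

The closest earlier results take the Kuga--Satake correspondence as their input. Varesco \cite{VarPow} deduces the Hodge conjecture for the powers of all members of certain four-dimensional families of K3 surfaces from its algebraicity. The preprint \cite{OAIred} obtains that algebraicity throughout a polarized family of K3 surfaces from a non-zero correspondence between the very general member and an abelian variety. Our hypotheses involve no abelian variety. The case $k=2$ of the hypothesis of Theorem \ref{thm:quartic} is the cohomological counterpart of Voisin's conjecture \cite{VoiZero} on zero-cycles on $S\times S$.

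\subsection*{Notation and conventions}
Varieties are complex and projective, except for bases of families. K3 surfaces count as hyper-K\"ahler. A family is a smooth projective morphism onto a smooth connected quasi-projective variety. A point of the base is very general if it avoids a suitable countable union of analytic subsets of smaller dimension; the union that we need is specified in Proposition \ref{prop:special}. Cohomology and Chow groups have rational coefficients, and we omit Tate twists. The level of a non-zero Hodge structure is the largest value of $|p-q|$ among its Hodge types.

\section{Cohomology of hyper-K\"ahler varieties}\label{sec:cohomology}

Let $X$ be a hyper-K\"ahler variety. We write $H=H^\bullet(X)$ and $V=H^2(X)$. The Beauville--Bogomolov form gives an orthogonal decomposition $V=\NS(X)_\QQ\oplus T$.

\subsection{The LLV algebra}
We use the following facts from \cite{LL,Ver}; see also \cite[\S2]{GKLR}. The Lie algebra generated by the Lefschetz operators and their duals is
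\[
\mathfrak{g}=\mathfrak{g}_{-2}\oplus\bigl(\mathfrak{so}(V)\oplus\QQ\bigr)\oplus\mathfrak{g}_2\subset\End(H),
\]
and $\mathfrak{g}_{\pm2}\cong V$ as modules over $\mathfrak{so}(V)$. The action of $\mathfrak{so}(V)$ integrates to a representation
\[
\rho\colon\Spin(V)\longrightarrow\GL(H)
\]
by automorphisms of the graded algebra $H$. It is the standard one on $V$, and it is compatible with parallel transport.

The action $h$ of the unit circle, given by $z^{p-q}$ on $H^{p,q}$, factors as $\rho\circ\tilde h$. Here $\tilde h\colon\mathrm{U}(1)\to\Spin(V_\RR)$ is the Kuga--Satake lift. It acts by left multiplication on the Clifford algebra $\Cl(V)_\CC$ with eigenvalues $z^{\pm1}$. In particular $\tilde h(-1)=-1$, and $\rho(-1)$ is multiplication by $(-1)^i$ on $H^i(X)$.

\begin{definition}\label{def:canonical}
A canonical subspace is a $\Spin(V)$-submodule of $H^i(X^r)$, for some $i$ and $r$. A canonical class is a $\Spin(V)$-invariant element of some $H^i(X^r)$.
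\end{definition}

A canonical subspace is a Hodge substructure. In a family it is transported to a canonical subspace of the same level. Canonical classes have level $0$. Since $h^{2,0}(X)=1$, the canonical subspace
\[
\ext^kV\subset V^{\otimes k}\subset H^{2k}(X^k)
\]
has level at most $2$.

\begin{lemma}\label{lem:clifford}
If $X$ has non-zero odd cohomology, then the left $\Spin(V)$-module $\Cl(V)$ is isomorphic to a direct sum of canonical subspaces of level $1$.
\end{lemma}
\begin{proof}
The kernel of $\rho$ is contained in $\{\pm1\}$, and $\rho(-1)\neq1$ by assumption. Thus $H$ is a faithful representation of the reductive group $\Spin(V)$. It is self-dual by Poincar\'e duality. Hence every irreducible representation embeds in some $H^{\otimes r}$, and so in some $H^i(X^r)$. The summands of $\Cl(V)$ have level $1$, because $\tilde h(z)$ acts on them with eigenvalues $z^{\pm1}$.
\end{proof}

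\subsection{The Hodge group}
Let $G\subset\SO(V)$ be the Hodge group of $V$. It acts trivially on $\NS(X)$. Let $E=\End_{\mathrm{Hdg}}(T)$ and $m=\dim_ET$, and decompose $T_\CC=\bigoplus_\tau T_\tau$ according to the embeddings $\tau\colon E\to\CC$. Zarhin \cite{Zar} proved that there are two possibilities.
\begin{enumerate}
\item The field $E$ is totally real. The spaces $T_\tau$ are mutually orthogonal, and $G_\CC=\prod_\tau\SO(T_\tau)$.
\item The field $E$ is CM, and adjunction is its complex conjugation. Each $T_\tau$ is isotropic and dual to $T_{\bar\tau}$. The group $G$ is the centralizer of $E$ in $\mathrm{O}(T)$, so that $G_\CC=\prod_{\{\tau,\bar\tau\}}\GL(T_\tau)$.
\end{enumerate}

Let $\widetilde G$ be the preimage of $G$ in $\Spin(V)$. The smallest $\QQ$-subgroup of $\Spin(V)$ containing the image of $\tilde h$ is connected, surjects onto $G$ and contains $-1$. It therefore equals $\widetilde G$. Consequently, the Hodge substructures of $H^i(X^r)$ are its $\widetilde G$-submodules, and the Hodge classes are the $\widetilde G$-invariants.

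\section{Coniveau in families}\label{sec:coniveau}

Let $Y$ be a smooth projective variety. Denote by $N^cH^i(Y)$ the space of classes which vanish outside some closed subset of codimension at least $c$. It is convenient to index this filtration differently.

\begin{definition}
Let $w\geqslant0$ have the same parity as $i$. A subspace $W\subset H^i(Y)$ has niveau at most $w$ if $W\subset\Gamma_*H^w(Z)$ for some smooth projective $Z$, possibly disconnected, and some algebraic correspondence $\Gamma$ from $Z$ to $Y$.
\end{definition}

For $w=i-2c$ with $c\geqslant0$, this is equivalent to $W\subset N^cH^i(Y)$. Indeed, the relevant component of $\Gamma$ has dimension $\dim Y-c$, and $W$ is supported on its image in $Y$. Conversely, a class supported on a closed subset comes from a desingularization of that subset \cite[Corollaire 8.2.8]{Del}.

The generalized Hodge conjecture \cite{Gro} thus asserts that a Hodge substructure of level $w$ has niveau at most $w$. Three properties follow from the definition. A bound on the niveau is preserved by algebraic correspondences. Bounds add under tensor products. Finally, niveau at most $w$ implies niveau at most $w+2$, as one sees by replacing $Z$ with $Z\times\mathbb{P}^1$.

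\begin{lemma}\label{lem:11}
A Hodge class contained in a subspace of niveau at most $2$ is algebraic.
\end{lemma}
\begin{proof}
The class lies in the image of a morphism $\Gamma_*\colon H^2(Z)\to H^{2p}(Y)$ of polarizable Hodge structures. By semisimplicity it is the image of a Hodge class. The latter is a divisor class by the Lefschetz $(1,1)$ theorem.
\end{proof}

The next statement is standard. We include a proof because we need it for every fibre and every path.

\begin{proposition}\label{prop:special}
Let $\mathcal{Y}\to B$ be a family, and let $\widetilde B$ be the universal cover of $B$. There is a countable union $\Sigma\subset\widetilde B$ of proper closed analytic subsets such that, for $b\in\widetilde B\smallsetminus\Sigma$ and any $s\in\widetilde B$, parallel transport maps $N^cH^i(Y_b)$ into $N^cH^i(Y_s)$ for all $i$ and $c$.
\end{proposition}
\begin{proof}
Identify the cohomology groups of all the fibres over $\widetilde B$, and fix a rational class $\alpha$. Let $P$ be a component of the relative Hilbert scheme which parametrizes subschemes of codimension at least $c$. Consider
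\[
C=\bigl\{(Z,t)\in P\times_B\widetilde B\ :\ \alpha|_{Y_t\smallsetminus Z}=0\bigr\}.
\]

We first show that $C$ is closed. The condition defining $C$ says that the Poincar\'e dual of $\alpha$ comes from the homology of $Z$. Suppose that points $(Z_n,t_n)\in C$ converge to $(Z,t)$. Trivialize the family smoothly near $t$, and choose a neighbourhood of $Z$ in $Y_t$ which retracts by deformation onto $Z$. For large $n$ it contains $Z_n$. Hence $(Z,t)\in C$.

By \cite{Verd}, the scheme $P$ has a finite partition into smooth locally closed subvarieties, over each of which the pair formed by the family and the universal subscheme is topologically locally trivial. So $C$ is a union of connected components of the preimages of these strata. Being closed, it is an analytic subset. Since $P\to B$ is proper, the image of $C$ in $\widetilde B$ is closed and analytic.

There are countably many choices of $\alpha$ and $P$. Let $\Sigma$ be the union of those images which are different from $\widetilde B$. If $b\notin\Sigma$ and $\alpha\in N^cH^i(Y_b)$, then one of the images attached to $\alpha$ and $c$ contains $b$, and therefore equals $\widetilde B$.
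\end{proof}

\section{Hodge substructures of the powers}\label{sec:hodge}

We keep the notation of Section \ref{sec:cohomology}. The two results of this section show that exterior powers govern the Hodge theory of all powers of $X$, whatever the field $E$.

\begin{proposition}\label{prop:stabilizer}
Let $g\in\mathrm{O}(V_\CC)$ fix every Hodge class in $\ext^kV$, for every $k$. Then $g\in G(\CC)$.
\end{proposition}
\begin{proof}
Taking $k=1$, we see that $g$ fixes $\NS(X)$ and preserves $T_\CC$. Moreover, $g$ fixes all the $G_\CC$-invariants in $\ext^kT_\CC$, since these are spanned by Hodge classes.

Suppose that $E$ is totally real. For each $\tau$, a generator of the line $\ext^mT_\tau\subset\ext^mT_\CC$ is $G_\CC$-invariant. This decomposable vector determines the subspace $T_\tau$. Hence $g$ preserves $T_\tau$ and acts on it with determinant $1$. Thus $g\in\prod_\tau\SO(T_\tau)$.

Suppose that $E$ is CM. Under the identification $\ext^2T=\mathfrak{so}(T)$, the purely imaginary elements of $E$ are Hodge classes. They generate $E$ as an algebra, so $g$ centralizes $E$.
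\end{proof}

\begin{proposition}\label{prop:domination}
Let $W\subset H^i(X^r)$ be an irreducible Hodge substructure of level $w$. Then $W$ embeds, as a $\widetilde G$-module, into
\[
P_w=\begin{cases}
(\ext^\bullet V)^{\otimes w/2}&\text{if $w$ is even},\\
\Cl(V)\otimes(\ext^\bullet V)^{\otimes(w-1)/2}&\text{if $w$ is odd}.
\end{cases}
\]
\end{proposition}
\begin{proof}
We choose mutually orthogonal hyperbolic pairs $(e_j,e_{-j})$ in $T_\CC$, for $1\leqslant j\leqslant\ell$. In the totally real case, take a maximal system of such pairs in each $T_\tau$. In the CM case, take a basis of $T_\tau$ and the dual basis of $T_{\bar\tau}$ for each pair $\{\tau,\bar\tau\}$.

Let $x_j$ act as $\pm1$ on $e_{\pm j}$, and as $0$ on the orthogonal complement of these two vectors. The $x_j$ form a basis of a Cartan subalgebra of $\mathrm{Lie}(G_\CC)$. We write a weight as $\mu=(\mu_1,\dots,\mu_\ell)$, where $\mu_j=\mu(x_j)$.

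\smallskip
\emph{Step 1: every weight $\mu$ of $W_\CC$ satisfies $|\mu_j|\leqslant w/2$ and $\mu_j\in w/2+\ZZ$.}

Let $x\in\mathrm{Lie}(G_\CC)$ be the element acting as $(p-q)/2$ on classes of type $(p,q)$. Its eigenvalues on $W_\CC$ satisfy the two conditions. Since $W$ is defined over $\QQ$, the same holds for $\pm\gamma(x)$, for any $\gamma\in\Aut(\CC)$.

On $T_\CC$, the element $x$ acts as $\pm1$ on one hyperbolic pair and as $0$ on its orthogonal complement. It belongs to the factor indexed by the embedding through which $E$ acts on $H^{2,0}(X)$. The group $\Aut(\CC)$ permutes the embeddings of $E$ transitively. Within one factor $\SO(T_\tau)$ or $\GL(T_\tau)$, all elements of this form are conjugate up to sign. Hence each $x_j$ is conjugate under $G(\CC)$ to some $\pm\gamma(x)$, which proves the claim.

\smallskip
\emph{Step 2: decomposition of a highest weight.}

Let $\mu$ be the highest weight of an irreducible constituent of $W_\CC$. On the coordinates belonging to a factor $\GL_d$, $\SO_{2d+1}$ or $\SO_{2d}$, dominance means respectively
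\[
\mu_1\geqslant\dots\geqslant\mu_d,\qquad
\mu_1\geqslant\dots\geqslant\mu_d\geqslant0,\qquad
\mu_1\geqslant\dots\geqslant\mu_{d-1}\geqslant|\mu_d|.
\]
Each condition is preserved when an odd non-decreasing function is applied to all the coordinates.

For an integer $a\geqslant1$, put $f_a(t)=\operatorname{sign}(t)$ if $|t|\geqslant a$, and $f_a(t)=0$ otherwise. Put also $f_0(t)=\frac12\operatorname{sign}(t)$. All the weights $f_a(\mu)$ are dominant, and Step 1 gives
\[
\mu=\sum_{a=1}^{w/2}f_a(\mu)\quad\text{for $w$ even},\qquad
\mu=f_0(\mu)+\sum_{a=1}^{(w-1)/2}f_a(\mu)\quad\text{for $w$ odd}.
\]

\smallskip
\emph{Step 3: each summand is a highest weight of the corresponding factor of $P_w$.}

Let $\nu\in\{0,\pm1\}^\ell$ be dominant. Form the exterior product of the vectors $e_j$ with $\nu_j=1$ and the vectors $e_{-j}$ with $\nu_j=-1$. This is a highest weight vector of weight $\nu$ in $\ext^\bullet V_\CC$.

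The weights of $\Cl(V)_\CC$ are exactly the elements of $\{\pm\frac12\}^\ell$. They all have the same Euclidean length. In an irreducible representation, a weight of the same length as the highest weight is conjugate to it under the Weyl group. So every dominant element of $\{\pm\frac12\}^\ell$ is a highest weight of $\Cl(V)_\CC$. For $w$ odd, $f_0(\mu)$ is such an element.

\smallskip
The tensor product of these highest weight vectors is a highest weight vector of weight $\mu$ in $P_w\otimes\CC$. There is therefore a non-zero $\widetilde G$-equivariant map $W\to P_w$ over $\CC$, and hence one over $\QQ$. It is injective because $W$ is irreducible.
\end{proof}

\section{Algebraic cycles on hyper-K\"ahler varieties}\label{sec:cycles}

We recall the consequences of the Lefschetz standard conjecture that we need. It holds for surfaces, and it is stable under products. For varieties which satisfy it, the K\"unneth projectors are algebraic and homological equivalence equals numerical equivalence \cite{Kle}. By Jannsen's theorem \cite{Jan}, their homological motives generate a semisimple category, which is Tannakian after the usual change of signs; see also \cite[\S4]{Ara}.

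Suppose that $X$ satisfies the conjecture. Consider the Tannaka group of the category generated by $X$ and the Tate motive, and let $\mathcal{G}\subset\GL(H)$ be the kernel of its action on $\QQ(1)$. The whole group is generated by $\mathcal{G}$ and the weight torus. Hence a class in $H^{2p}(X^r)$ is algebraic if and only if it is fixed by $\mathcal{G}$.

\begin{proposition}\label{prop:HC}
Let $X$ be a hyper-K\"ahler variety such that $\ext^kV$ has niveau at most $2$ for all $k$. Assume either that $X$ is a K3 surface, or that all canonical classes on its powers are algebraic. Then the Hodge conjecture holds for all powers of $X$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:11}, every Hodge class in $\ext^kV$ is algebraic.

Let $X$ be a K3 surface. The group $\mathcal{G}$ is trivial on $H^0(X)$ and $H^4(X)$, and it preserves the intersection form. So $\mathcal{G}\subset\mathrm{O}(V)$. Proposition \ref{prop:stabilizer} gives $\mathcal{G}\subset G$. Thus $\mathcal{G}$ fixes all Hodge classes, and these are algebraic.

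Assume instead that the canonical classes are algebraic. Take an equivariant isomorphism $V\to\mathfrak{g}_{-2}\subset H^\bullet(X^2)$, and extend it by zero on the other degrees of $H$. It is a canonical class on $X^3$, hence algebraic. The dual Lefschetz operator of an ample class is a Hodge class in $\mathfrak{g}_{-2}$. It is therefore the image of a divisor class under this correspondence. So $X$ satisfies the Lefschetz standard conjecture, and $\mathcal{G}$ is defined.

The reductive group $\rho(\Spin(V))$ is the stabilizer of its invariant tensors, which are sums of canonical classes. Hence $\mathcal{G}\subset\rho(\Spin(V))$. Write an element of $\mathcal{G}(\CC)$ as $\rho(g)$. By Proposition \ref{prop:stabilizer}, the image of $g$ in $\SO(V_\CC)$ lies in $G(\CC)$. Thus $g\in\widetilde G(\CC)$, and again $\mathcal{G}$ fixes all Hodge classes.
\end{proof}

We now prove the theorems of the introduction.

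\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The condition is clearly necessary. Assume that it holds. The hypotheses of Proposition \ref{prop:HC} are then satisfied, so the Hodge conjecture holds for all powers of $X$.

Let $W\subset H^i(X^r)$ be an irreducible Hodge substructure of level $w$. If $w$ is odd, then $X$ has odd cohomology and Lemma \ref{lem:clifford} applies. This case does not occur for K3 surfaces. By Proposition \ref{prop:domination}, $W$ is isomorphic to a $\widetilde G$-submodule
\[
W'\subset U\otimes\ext^{k_1}V\otimes\dots\otimes\ext^{k_a}V\subset H^{i'}(X^{r'}),
\qquad a=\lfloor w/2\rfloor.
\]
Here $U=\QQ$ if $w$ is even, and $U$ is a canonical subspace of level $1$ if $w$ is odd.

By hypothesis and additivity, $W'$ has niveau at most $w$. By semisimplicity, the isomorphism $W'\to W$ extends to a $\widetilde G$-equivariant map $H^{i'}(X^{r'})\to H^i(X^r)$. This map is a Hodge class on $X^{r'+r}$, and hence it is algebraic. Therefore $W$ has niveau at most $w$. An arbitrary Hodge substructure is a sum of irreducible ones of no greater level, so the proof is complete.
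\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:special} to all the fibre powers of $\mathcal{X}\to B$. Let $b$ lie outside the resulting subsets, and assume that the generalized Hodge conjecture holds for the powers of $X_b$.

Let $X_s$ be any fibre, and let $W\subset H^i(X_s^r)$ be a canonical subspace of level $w$. Its parallel transport to $X_b^r$ is a Hodge substructure of level $w$, and so it lies in $N^{(i-w)/2}H^i(X_b^r)$. By Proposition \ref{prop:special}, we have $W\subset N^{(i-w)/2}H^i(X_s^r)$. Thus Theorem \ref{thm:criterion} applies to $X_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quartic}]
By Proposition \ref{prop:special}, the hypothesis holds for every smooth quartic surface. Let $\Lambda$ be the K3 lattice, and let $h_0\in\Lambda$ be primitive of square $4$. The periods of marked smooth quartics with hyperplane class $h_0$ contain a non-empty open subset of the period domain of $h_0^\perp$.

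Let $S'$ be a projective K3 surface of Picard number at least $4$. By the Hasse--Minkowski theorem, $\NS(S')_\QQ$ contains a class of square $4$. Witt's theorem gives an isometry $H^2(S')\to\Lambda_\QQ$ sending this class to $h_0$. The real orthogonal group of $h_0^\perp$ acts transitively on the period domain, and its rational points are dense. We may therefore modify the isometry so that the period of $S'$ becomes that of a smooth quartic $S''$.

We obtain a rational Hodge isometry $H^2(S'')\to H^2(S')$. By \cite{Bus}, it is algebraic. Hence $\ext^kH^2(S')$ has niveau at most $2$ for all $k$, and Theorem \ref{thm:criterion} applies to $S'$.

Now let $X$ be of $\mathrm{K}3^{[n]}$-type, with $n\geqslant2$ and Picard number at least $5$. There is a class $\delta\in\NS(X)_\QQ$ of square $2-2n$. By Witt cancellation, $\delta^\perp\subset H^2(X)$ is isometric to $\Lambda_\QQ$. By surjectivity of the period map, it is Hodge isometric to $H^2(S')$ for a K3 surface $S'$. This surface has Picard number at least $4$. It is projective, because $\delta^\perp\cap\NS(X)_\QQ$ contains a class of positive square. We get a Hodge isometry $H^2(X)\cong H^2(S'^{[n]})$.

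By \cite[Theorem 1.1]{Mar}, such an isometry gives an algebraic correspondence inducing a graded isomorphism $H^\bullet(X)\to H^\bullet(S'^{[n]})$. The same holds in the other direction, so the inverse is algebraic by the Cayley--Hamilton theorem. By \cite{dCM}, the motive of $S'^{[n]}$ is a direct summand of a sum of Tate twists of motives of powers of $S'$. The same is then true of the homological motive of each power of $X$. The generalized Hodge conjecture passes to such summands, since correspondences preserve bounds on the niveau.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bloch}]
Put $V=H^2(S)$. We show by induction on $k\geqslant1$ that there are a smooth projective surface $F_k$ and an injection $\ext^kV\to H^2(F_k)$ induced by an algebraic correspondence. The homological motives of surfaces generate a semisimple category, so such an injection has an algebraic left inverse. It follows that $\ext^kV$ has niveau at most $2$, and Theorem \ref{thm:criterion} will conclude the proof.

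For $k=1$, take $F_1=S$. Given $F_k$, let $Y=S\times F_k$. The inclusions
\[
\ext^{k+1}V\subset V\otimes\ext^kV\subset H^2(S)\otimes H^2(F_k)\subset H^4(Y)
\]
are algebraic and have algebraic left inverses. So there is $\Gamma\in\CH^4(Y\times Y)$ such that $\Gamma^*$ is a projector of $H^\bullet(Y)$ onto $\ext^{k+1}V$. This subspace has weight $4$ and level at most $2$, so $\Gamma^*$ annihilates all holomorphic forms.

By property $(\mathrm{B})$, some power $\Gamma^N$ acts as zero on $\CH_0(Y)$. By the theorem of Bloch and Srinivas \cite{BS}, the cycle $\Gamma^N$ is rationally equivalent to one supported on $D\times Y$, for a divisor $D\subset Y$. Let $D_1,\dots,D_t$ be desingularizations of the components of $D$. Then $\Gamma^*=(\Gamma^N)^*$ factors through algebraic maps
\[
H^4(Y)\longrightarrow\bigoplus_{j=1}^tH^2(D_j)\longrightarrow H^4(Y).
\]
The first map is therefore injective on $\ext^{k+1}V$. Let $F_{k+1}$ be a smooth complete intersection surface of ample divisors in $D_1\times\dots\times D_t$. By the K\"unneth formula and the Lefschetz hyperplane theorem, pull-back embeds $\bigoplus_jH^2(D_j)$ in $H^2(F_{k+1})$. This completes the induction.
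\end{proof}

\end{document}
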